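\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\acal}{\mathcal A}
\newcommand{\rcal}{\mathcal R}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\aff}{\operatorname{aff}}
\renewcommand{\phi}{\varphi}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Random polynomials and tangent cones]{Random polynomials with
prescribed Newton polytope: a short proof by tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiffman and Zelditch showed that a lattice polytope $P$ divides $(\C^*)^m$
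into allowed and forbidden regions, which govern the mass and the zeros of
random polynomials with Newton polytope $NP$ as $N\to\infty$. We give a short
elementary proof of their theorems. It includes the complete expansion of the
conditional Szeg\H o kernel, with derivatives, and the $L^1_{\rm loc}$
convergence of the expected zero currents in every codimension.

We replace $P$ by its tangent cone along a face and divide out the directions
of that face. The kernel then becomes a Laplace integral over a torus, with an
amplitude independent of $N$, whether or not $P$ is simple. The results on
zeros follow by dominated convergence from a variance bound for conditioned
multinomial laws. The proof also gives the leading coefficient explicitly, and
convergence in $L^\kappa_{\rm loc}$ for all finite $\kappa$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Kouchnirenko's theorem \cite{Ko}, $m$ generic polynomials with Newton
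polytope $P$ have $m!\vol(P)$ common zeros in $(\C^*)^m$. Shiffman and Zelditch
\cite{SZ} found where these zeros lie when the polynomials are random and the
polytope is dilated: they fill out a {\it classically allowed region\/}
uniformly. The complementary {\it forbidden region\/} splits into pieces indexed
by faces of $P$. On each piece the mass of a polynomial decays exponentially,
and the limit zero current has rank equal to the dimension of the face. The
purpose of this article is to give a short proof of these results, namely
Theorems 1.1--1.4 of \cite{SZ} and the kernel expansion
\cite[Theorem~4.1]{SZ} on which they rest. We keep the same five numbers.

Parts of this picture have since been reached by other routes. Weak convergence
of zero currents needs only logarithmic asymptotics of the kernel. It is known
in much greater generality, through extremal functions \cite{Be,Ba} or by
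estimating the largest monomial \cite{SZ2,BB}. Pokorny and Singer \cite{PS}
obtained a distributional expansion of the kernel on toric manifolds, with an
$O(N^{-\infty})$ bound in the forbidden region. Zelditch and Zhou \cite{ZZ}
found the leading term in the forbidden region for a circle action, which
corresponds here to a face of codimension one. For the pointwise expansion over
all faces, and for convergence of the zero currents in norm, the only earlier
proof we know is the original one.

\subsection{Statement of results}\label{s-results}
Let $\Si\subset\R^m$ be the standard unit simplex and $p$ a positive integer.
{\bf Throughout, $P\subset p\Si$ is a convex polytope with vertices in $\Z^m$,
and $P\not\subset\partial(p\Si)$.} It need not be simple or $m$-dimensional.
Sums over $\al$ run over lattice points, and $\#(NP)$ is the number of lattice
points of $NP$. We write
$$dd^c=\frac{i}{2\pi}\partial\bar\partial,\qquad
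\omega_\FS=dd^c\log(1+\|z\|^2),\qquad
\mu(z)=\frac{(|z_1|^2,\dots,|z_m|^2)}{1+\|z\|^2}.$$
A polynomial of degree at most $Np$ has mass density
$|f(z)|^2_\FS=|f(z)|^2(1+\|z\|^2)^{-Np}$ and $\mathrm{SU}(m+1)$-invariant norm
$\|f\|^2=\int|f|^2_\FS\,\omega_\FS^m/m!$. The monomials are orthogonal, with
$$\|z^\al\|^{-2}=M_N\binom{Np}{\al},\qquad M_N=\prod_{j=1}^m(Np+j),\qquad
\binom{Np}{\al}=\frac{(Np)!}{\al_0!\al_1!\cdots\al_m!},$$
where $\al_0=Np-\al_1-\dots-\al_m$. A {\it random polynomial with Newton
polytope $NP$\/} is
$$f=\sum_{\al\in NP}c_\al\frac{z^\al}{\|z^\al\|},$$
where the $c_\al$ are independent standard complex Gaussians. The polynomials
in a random system are always independent. The allowed region is
$\acal_P=\mu^{-1}(\frac1pP^\circ)\subset(\C^*)^m$, where $P^\circ$ is the
interior of $P$ in $\R^m$.

\subsubsection{Zeros of $m$ polynomials}

\begin{theo}\label{points}
Suppose that $\dim P=m$, and let $f_1,\dots,f_m$ be random polynomials with
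Newton polytope $NP$. Then, uniformly over all Borel sets $B\subset(\C^*)^m$,
$$\frac1{(Np)^m}\,\E\,\#\{z\in B:f_1(z)=\dots=f_m(z)=0\}
\longrightarrow\int_{B\cap\acal_P}\omega_\FS^m .$$
\end{theo}

\subsubsection{Distribution of mass}
We take faces to be relatively open, so that they partition $P$. The outward
normal cone to $P$ along a face $F$ is denoted by $C_F$. We show in
\S\ref{s-decay} that each $z\in(\C^*)^m$ determines a unique face
$F\subset p\Si^\circ$ and a unique pair $(q,\tau)$ with
\begin{equation}\label{qtau}
q\in F,\qquad \tau\in C_F,\qquad p\mu(e^{-\tau/2}\cdot z)=q .
\end{equation}
Here $e^{-\tau/2}\cdot z=(e^{-\tau_j/2}z_j)_j$. The points $z$ with a given face
$F$ form the {\it flow-out\/} $\rcal_F$, whose interior is denoted by
$\rcal_F^\circ$. The flow-out of $P^\circ$ is $\acal_P$. The {\it decay
function\/} is
\begin{equation}\label{b}
b_P(z)=-\langle q,\tau\rangle
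+p\log\frac{1+\|z\|^2}{1+\|e^{-\tau/2}\cdot z\|^2}.
\end{equation}
Let $\nu_{NP}$ be the uniform probability measure on the polynomials of norm one
with exponents in $NP$.

\begin{theo}\label{mass}
Let $n=\dim P$.
\begin{enumerate}
\item[i)] If $n=m$, then on $\acal_P$ there is a complete expansion
$$\E_{\nu_{NP}}|f(z)|^2_\FS\sim a_0+a_1N^{-1}+a_2N^{-2}+\cdots$$
with constant coefficients, and $a_0=p^m/\vol(P)$.
\item[ii)] If $F\subset p\Si^\circ$ is a face with $s=m-\dim F\ge1$, then on
$\rcal_F^\circ$
$$\E_{\nu_{NP}}|f(z)|^2_\FS
=N^{m-n-s/2}e^{-Nb_P(z)}\big[a^F(z)+O(N^{-1})\big],$$
where $a^F$ is smooth and positive.
\item[iii)] The function $b_P$ is nonnegative and $C^1$ on $(\C^*)^m$, and it is
$C^\infty$ on each $\overline{\rcal_F}$. Its zero set is $\mu^{-1}(\frac1pP)$,
which equals $\overline{\acal_P}$ when $n=m$.
\end{enumerate}
The estimates in {\rm(i)} and {\rm(ii)} are locally uniform.
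\end{theo}

Theorem~\ref{kernel} refines this to a complete expansion with derivatives.

\begin{rem}
For $n<m$ we have adjusted two details of the statement in \cite{SZ}: there is a
factor $N^{m-n}$, and $b_P$ has zeros although $\acal_P$ is empty. Both can be
seen when $P$ is a single point.
\end{rem}

\subsubsection{Zeros in any codimension}
Let $Z_{f_1,\dots,f_k}$ be the current of integration over the common zeros of
$f_1,\dots,f_k$ in $(\C^*)^m$. Its expectation is a smooth form
(Proposition~\ref{EZ}). Convergence of forms in $L^\kappa_{\rm loc}$ refers to
their coefficients.

\begin{theo}\label{main}
There is a closed semipositive $(1,1)$-form $\psi_P$ on $(\C^*)^m$, with
piecewise smooth coefficients and equal as a current to $p\omega_\FS-dd^cb_P$,
with the following properties.
\begin{enumerate}
\item[i)] For random $f$ with Newton polytope $NP$, we have
$N^{-1}\E Z_f\to\psi_P$ in $L^\kappa_{\rm loc}((\C^*)^m)$ for every
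$1\le\kappa<\infty$.
\item[ii)] On $\acal_P$ we have $\psi_P=p\omega_\FS$.
\item[iii)] On each $\rcal_F^\circ$ the form $\psi_P$ is smooth of rank
$\dim F$. In particular it vanishes there if $F$ is a vertex.
\end{enumerate}
\end{theo}

\begin{theo}\label{simultaneous}
Let $k\le m$. For $1\le j\le k$, let $P_j\subset p_j\Si$ be a convex integral
polytope not contained in $\partial(p_j\Si)$, and let $f_j$ be random with Newton
polytope $NP_j$. Then for every $1\le\kappa<\infty$,
$$N^{-k}\,\E Z_{f_1,\dots,f_k}\to\psi_{P_1}\wedge\dots\wedge\psi_{P_k}
\quad\text{in }L^\kappa_{\rm loc}((\C^*)^m).$$
\end{theo}

In \cite{SZ} these two theorems are proved with $\kappa=1$.

\subsection{Examples}
The leading terms below are read off from formula \eqref{c0}.

\subsubsection{An edge of the square}
Let $P=[0,1]^2$ and $p=2$. The top edge has open flow-out
$\{|z_2|^2>1+|z_1|^2\}$. There, for Gaussian $f$,
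$$\E|f(z)|^2_\FS\sim\frac{4N^{3/2}}{\sqrt\pi}\,
\frac{|z_2|^2}{|z_2|^2-|z_1|^2-1}
\left[\frac{4|z_2|^2(1+|z_1|^2)}{(1+\|z\|^2)^2}\right]^N .$$

\subsubsection{A non-simple vertex}
Let $p=6$, and let $P$ be the pyramid with apex $(1,1,1)$ and base
$[1,2]^2\times\{2\}$. Put $y_j=3|z_j|^2$. The open flow-out of the apex is the
set where $y_3$, $y_1y_3$, $y_2y_3$ and $y_1y_2y_3$ are all less than $1$. There
$$\E|f(z)|^2_\FS\sim
\frac{108\,(N/\pi)^{3/2}\,(1-y_1y_2y_3^2)}
{(1-y_3)(1-y_1y_3)(1-y_2y_3)(1-y_1y_2y_3)}
\left[\frac{64\,y_1y_2y_3}{(1+\|z\|^2)^6}\right]^N .$$

\subsection{Methods of proof}
The proof in \cite{SZ} writes the kernel as a Fourier integral against the
character $\sum_{\al\in NP}e^{\langle\zeta,\al\rangle}$. The dependence of this
character on $N$ is analyzed by an Euler--Maclaurin formula with Todd operators,
which leads to stationary phase on a domain with corners. The critical point is
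located by degree theory for Lipschitz maps, and non-simple polytopes are treated
by subdivision. The passage to zeros uses the theorems of Bedford--Taylor and
Kouchnirenko. We keep the Fourier integral and replace the other steps by three
observations.

First, \eqref{qtau} is the condition for a maximum of a strictly concave function
on $P$. This gives the flow-outs and all the properties of $b_P$.

Second, the character need not depend on $N$. Over $\rcal_F^\circ$ we may replace
$P$ by its tangent cone along $F$, with exponentially small error. Modulo the
directions of $F$, this is a pointed cone whose apex is a lattice point, so
dilation by $N$ merely translates it. Its character is therefore a fixed
convergent series. We never have to sum that series, so the shape of the cone
plays no role.

Third, the expected zero current is the covariance matrix of a multinomial law
conditioned on $NP$. A midpoint comparison shows that this matrix is $O(N)$
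uniformly in $z$. Dominated convergence then takes care of the interfaces between
the flow-outs.

\subsection{Outline and remarks}
Section~\ref{s-background} lists the standard facts that we use. The three
observations are carried out in Sections~\ref{s-decay}, \ref{s-mass}
and~\ref{s-zeros} respectively.

\subsubsection{Relation to large deviations}
The probabilistic reading of toric kernels is well established; see
\cite{Ze,SoZ}, and \cite{TZ} for Fourier inversion after a change of measure.
The description of limit potentials as Legendre transforms appears in
\cite{SZ2,BB}. The change of measure \eqref{tilt} is Cram\'er's, and it is
equivalent to the contour shift in \cite{SZ}. The point $q$ is a dominating point
in the sense of Ney \cite{Ne}; see also \cite{Il}. For $s=1$ our series is the
geometric series of Bahadur and Ranga Rao \cite{BR}, which also occurs in
\cite[Theorem~3]{ZZ}. Section~\ref{s-mass} extends their lattice case to a face
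of any codimension. The fact that $P$ may be altered away from $q$ is used in
\cite[\S4.2.5]{SZ} to reduce to simple polytopes. The saving here comes from
doing this at the outset and passing to the quotient.

\subsubsection{Relation to log-concavity}
Proposition~\ref{hessian} is a lattice analogue of the Brascamp--Lieb variance
bound \cite{BL}. Midpoint comparisons are a familiar source of concentration
estimates \cite{Ma}, and rounded midpoints occur in discrete
Pr\'ekopa--Leindler inequalities \cite{KL}. We have not found the proposition
itself in the literature.

\section{Background}\label{s-background}

\subsection{Faces and cones}\label{s-faces}
We recall some elementary polyhedral geometry (see \cite{Zi}). The normal cone to
a convex set $Q$ at $q\in Q$ is
$\{\tau:\langle\tau,x-q\rangle\le0\text{ for all }x\in Q\}$.

Write $P=\{x:\ell_i(x)\le0,\ i\in I\}$ with finitely many affine functions
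$\ell_i$. An affine function that is $\le0$ on a face $F$ is either identically
zero or strictly negative on $F$. In particular, a face that meets $p\Si^\circ$
lies in $p\Si^\circ$. Let $I_F$ index the $\ell_i$ that vanish on $F$. Their
common zero set is the affine hull $\aff F$, whose direction space we call $T_F$.
The {\it tangent cone\/} along $F$ is
\begin{equation}\label{cone}
\widehat P_F=\{x:\ell_i(x)\le0,\ i\in I_F\}\supset P .
\end{equation}
It is invariant under translation by $T_F$, and $\widehat P_F-q$ is a cone for
each $q\in F$.

The normal cone $C_F$ is generated by the gradients $\nabla\ell_i$, $i\in I_F$,
and it spans $T_F^\perp$. Its interior $C_F^\circ$ in $T_F^\perp$ consists of the
combinations with all coefficients positive. Hence
\begin{equation}\label{strict}
\langle\tau,x-q\rangle<0\qquad\text{for }\ \tau\in C_F^\circ,\ q\in F,\
x\in\widehat P_F\setminus\aff F .
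\end{equation}

To normalize the mass we use Ehrhart's theorem \cite{Eh}: $\#(NP)$ is a
polynomial in $N$ of degree $\dim P$, whose leading coefficient is $\vol(P)$ when
$\dim P=m$.

\subsection{Szeg\H o kernels and the multinomial law}\label{s-szego}
Put $\rho_j=\log|z_j|^2$. We regard functions and sets that depend only on
$|z_1|,\dots,|z_m|$ as living on $\R^m$, with coordinate $\rho$. For $x\in p\Si$
put $x_0=p-x_1-\dots-x_m$, and define
$$\phi(\rho)=p\log\Big(1+\sum_{j=1}^me^{\rho_j}\Big),\qquad
h(x)=\sum_{j=0}^mx_j\log\frac{x_j}p .$$
The function $h$ is continuous and strictly convex on $p\Si$. Its Hessian
$h''=(\delta_{jk}/x_j+1/x_0)$ is positive definite on $p\Si^\circ$. Direct
computation shows that $\nabla\phi=p\mu$ is a diffeomorphism
$\R^m\to p\Si^\circ$ with inverse $\nabla h=(\log(x_j/x_0))_j$, and that
\begin{equation}\label{legendre}
\phi(\nabla h(x))=\langle x,\nabla h(x)\rangle-h(x).
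\end{equation}

Set $\binom{Np}\al=0$ for $\al\notin Np\Si$, and consider the multinomial law
$$\Prob_\rho(\al)=\binom{Np}\al e^{\langle\al,\rho\rangle-N\phi(\rho)},
\qquad\al\in\Z^m .$$
Let $x=\nabla\phi(\rho)$, let $e_1,\dots,e_m$ be the standard basis, and let
$e_0=0$. Then $\Prob_\rho$ is the law of a sum of $Np$ independent vectors, each
equal to $e_j$ with probability $x_j/p$. Its mean is $Nx$, and its covariance is
$N\phi''(\rho)=N(x_j\delta_{jk}-x_jx_k/p)$. Hoeffding's inequality \cite{Ho}
says that a binomial variable with $L$ trials deviates from its mean by at least
$y>0$ with probability at most $2e^{-2y^2/L}$. Applied to each coordinate, it
gives
\begin{equation}\label{hoeffding}
\Prob_\rho\{\al:\|\al-Nx\|_\infty\ge N\delta\}\le2m\,e^{-2N\delta^2/p}.
\end{equation}

The diagonal of the {\it conditional Szeg\H o kernel\/} is
\begin{equation}\label{Pi}
\Pi_{|NP}(z,z)=\sum_{\al\in NP}\frac{|z^\al|_\FS^2}{\|z^\al\|^2}
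=M_N\,\Prob_\rho(NP).
\end{equation}
It equals $\E|f(z)|^2_\FS$ for Gaussian $f$. On the unit sphere we have
$\E(c_\al\bar c_\beta)=\delta_{\al\beta}/\#(NP)$, and so
\begin{equation}\label{sphere}
\E_{\nu_{NP}}|f(z)|^2_\FS=\Pi_{|NP}(z,z)/\#(NP).
\end{equation}

\section{The decay function}\label{s-decay}

\begin{lem}\label{max}
Let $Q\subset p\Si$ be a compact convex set that meets $p\Si^\circ$, and let
$\rho\in\R^m$. There is exactly one $q\in Q\cap p\Si^\circ$ such that
$\rho-\nabla h(q)$ lies in the normal cone to $Q$ at $q$. It is the unique maximum
point of $\langle x,\rho\rangle-h(x)$ on $Q$.
\end{lem}

\begin{proof}
The function is continuous and strictly concave, so it has a unique maximum
point. This point is not in $\partial(p\Si)$. Indeed, $y\log y$ has slope
$-\infty$ at $0$, so the function has initial slope $+\infty$ along any segment
from $\partial(p\Si)$ to a point of $Q\cap p\Si^\circ$. In $p\Si^\circ$ the
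function is differentiable. By concavity, a point of $Q\cap p\Si^\circ$ is the
maximum point exactly when the gradient there lies in the normal cone.
\end{proof}

Take $Q=P$, and put $\tau=\rho-\nabla h(q)$. This relation is equivalent to
$\nabla\phi(\rho-\tau)=q$, so the lemma says that \eqref{qtau} has a unique
solution. By \eqref{legendre} and \eqref{b},
\begin{equation}\label{u}
u(\rho):=\max_{x\in P}\big[\langle x,\rho\rangle-h(x)\big]
=\langle q,\tau\rangle+\phi(\rho-\tau)=\phi(\rho)-b_P(\rho).
\end{equation}

\begin{prop}\label{regions}
\begin{enumerate}
\item[a)] The function $u$ is $C^1$, with $\nabla u=q$. Also $u\le\phi$, with
equality exactly where $\nabla\phi\in P$.
\item[b)] For each face $F\subset p\Si^\circ$, the functions $q,\tau,u$ agree on
$\overline{\rcal_F}$ with smooth functions on $\R^m$. On $\rcal_F^\circ$ we have
$\tau\in C_F^\circ$, and $u''$ has rank $\dim F$.
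\item[c)] The complement of $\Omega=\bigcup_F\rcal_F^\circ$ has measure zero.
\end{enumerate}
\end{prop}

\begin{proof}
The maximum point $q$ is unique and $P$ is compact, so $q$ depends continuously
on $\rho$. The definition of $u$ gives
$$\langle q(\rho),\rho'-\rho\rangle\le u(\rho')-u(\rho)
\le\langle q(\rho'),\rho'-\rho\rangle,$$
whence $\nabla u=q$. By Lemma~\ref{max} with $Q=p\Si$ and \eqref{legendre}, the
maximum of $\langle x,\rho\rangle-h(x)$ over $p\Si$ is $\phi(\rho)$, and it is
attained only at $\nabla\phi(\rho)$. This proves (a).

Next consider the smooth map
$$\Phi:(\aff F\cap p\Si^\circ)\times T_F^\perp\to\R^m,\qquad
\Phi(x,\xi)=\nabla h(x)+\xi .$$
It is bijective, by Lemma~\ref{max} with $Q=\aff F\cap p\Si$. Its differential is
injective: if $h''v+w=0$ with $v\in T_F$ and $w\in T_F^\perp$, then
$\langle h''v,v\rangle=0$, so $v=w=0$. Thus $\Phi$ is a diffeomorphism.

By definition $\rcal_F=\Phi(F\times C_F)$, and $(q,\tau)=\Phi^{-1}$ on this set,
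hence also on its closure. Together with \eqref{u} this gives the smoothness in
(b). Moreover $\rcal_F^\circ=\Phi(F\times C_F^\circ)$. On this open set $q$ is a
submersion onto $F$, so $u''=Dq$ has rank $\dim F$. Finally, the finitely many
$\rcal_F$ cover $\R^m$, and each
$\rcal_F\setminus\rcal_F^\circ=\Phi(F\times(C_F\setminus C_F^\circ))$ is a null
set.
\end{proof}

Since $b_P=\phi-u$, this proves Theorem~\ref{mass}(iii).

\section{Mass asymptotics: proof of Theorem \ref{mass}}\label{s-mass}

Parts (i) and (ii) of Theorem~\ref{mass} follow from \eqref{sphere} on dividing
the expansions below by the Ehrhart polynomial.

\begin{theo}\label{kernel}
Let $F\subset p\Si^\circ$ be a face of $P$, let $s=m-\dim F$, and let
$K\subset\rcal_F^\circ$ be compact.
\begin{enumerate}
\item[i)] If $s=0$, so that $\rcal_F=\acal_P$, there is $\lambda_K>0$ such that
$$\Pi_{|NP}(z,z)=M_N+O(e^{-\lambda_KN}).$$
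\item[ii)] If $s\ge1$, there are $c_l^F\in C^\infty(\rcal_F^\circ)$, with
$c_0^F>0$, such that for each $l$
$$\Pi_{|NP}(z,z)=N^{m-s/2}e^{-Nb_P(z)}
\big[c_0^F(z)+\dots+c_l^F(z)N^{-l}+O(N^{-l-1})\big].$$
\end{enumerate}
Both $O$-estimates hold in $C^j(K)$ for every $j$.
\end{theo}

The proof occupies the rest of this section. We may assume that $K$ is a closed
ball in the coordinate $\rho$. On $K$ the functions $q\in F$,
$\tau\in C_F^\circ$ and $u$ are smooth.

\subsection{Passage to the tangent cone}
By \eqref{u},
\begin{equation}\label{tilt}
w_\al:=e^{Nb_P}\,\Prob_\rho(\al)
=\binom{Np}\al e^{\langle\al,\rho\rangle-Nu(\rho)}
=e^{\langle\tau,\al-Nq\rangle}\,\Prob_{\rho-\tau}(\al),
\end{equation}
and the law $\Prob_{\rho-\tau}$ has mean $Nq$.

The inequalities of $P$ that were dropped in \eqref{cone} are strict on the
compact set $q(K)\subset F$. So there is $\delta>0$ such that
$\|x-q\|_\infty\ge\delta$ for all $x\in\widehat P_F\setminus P$ and $\rho\in K$.
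Also $\langle\tau,x-q\rangle\le0$ on $\widehat P_F$. The last expression in
\eqref{tilt} and the bound \eqref{hoeffding} therefore give
$$\sum_{\al\in N\widehat P_F\setminus NP}w_\al\le2m\,e^{-2N\delta^2/p}.$$
The middle expression in \eqref{tilt} shows that each $\rho$-derivative of $w_\al$
of order $j$ is bounded on $K$ by $C_jN^jw_\al$, with $C_j$ independent of $\al$
and $N$. Hence, by \eqref{Pi},
\begin{equation}\label{localize}
e^{Nb_P}\,\Pi_{|NP}(z,z)=M_N\sum_{\al\in N\widehat P_F}w_\al
+O(e^{-N\delta^2/p})\qquad\text{in every }C^j(K).
\end{equation}
If $s=0$, then $\widehat P_F=\R^m$ and $b_P=0$, so the sum equals $1$. This proves
(i).

\subsection{An exact formula for the cone}\label{s-exact}
Now let $s\ge1$. The space $T_F$ is rational, so $\Z^m/(T_F\cap\Z^m)$ is free of
rank $s$. Choose an integer $s\times m$ matrix $A$ with
$$\ker A=T_F,\qquad A\Z^m=\Z^s .$$
On $\overline F$ the map $A$ takes a single value $a$, and $a\in\Z^s$ because
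$\overline F$ contains a vertex of $P$. The set $\Lambda=A\widehat P_F-a$ is a
closed polyhedral cone in $\R^s$, and
$$\al\in N\widehat P_F\iff A\al-Na\in\Lambda .$$
Since $\tau\in T_F^\perp$, we can write $\tau=A^{\mathsf T}t$, with $t\in\R^s$
depending smoothly on $\rho$. Then
$\langle\tau,\al-Nq\rangle=\langle t,A\al-Na\rangle$.

By \eqref{strict}, $\langle t,\gamma\rangle<0$ for all nonzero
$\gamma\in\Lambda$. By compactness there is $c>0$ with
$\langle t,\gamma\rangle\le-c\|\gamma\|$ for $\gamma\in\Lambda$ and $\rho\in K$.
So the series
\begin{equation}\label{G}
G(t+i\theta)=\sum_{\gamma\in\Lambda\cap\Z^s}e^{\langle t+i\theta,\gamma\rangle},
\qquad\theta\in\R^s,
\end{equation}
converges uniformly with all derivatives in $(\theta,\rho)$. Its Fourier
coefficients are
$$\mathbf 1_\Lambda(\gamma)\,e^{\langle t,\gamma\rangle}
=\frac1{(2\pi)^s}\int_{[-\pi,\pi]^s}G(t+i\theta)\,
e^{-i\langle\theta,\gamma\rangle}\,d\theta,\qquad\gamma\in\Z^s .$$
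Put $\gamma=A\al-Na$ and average over $\al$ with respect to $\Prob_{\rho-\tau}$.
By \eqref{tilt} and the multinomial theorem, we obtain
\begin{equation}\label{exact}
\sum_{\al\in N\widehat P_F}w_\al
=\frac1{(2\pi)^s}\int_{[-\pi,\pi]^s}G(t+i\theta)\,g(\theta)^N\,d\theta,
\end{equation}
where
$$g(\theta)=e^{i\langle\theta,a\rangle}
\Big(\sum_{j=0}^m\frac{q_j}p\,e^{-i\langle\theta,Ae_j\rangle}\Big)^p .$$
Neither $G$ nor $g$ depends on $N$.

\subsection{The expansion}
It remains to apply Laplace's method to \eqref{exact}. The weights $q_j/p$ are
positive with sum $1$, and $e_0=0$. So $|g(\theta)|\le1$, with equality only if
every $\langle\theta,Ae_j\rangle$ lies in $2\pi\Z$. As the $Ae_j$ generate $\Z^s$,
the only such point of $[-\pi,\pi]^s$ is $\theta=0$.

The function $g$ is the characteristic function of $a-A\al$, where $\al$ has the
law $\Prob_{\rho-\tau}$ with $N=1$. This vector has mean $a-Aq=0$ and positive
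definite covariance
$$V=A\,(q_j\delta_{jk}-q_jq_k/p)_{j,k=1}^m\,A^{\mathsf T}.$$
By Taylor's formula for $\log g$, near $\theta=0$ we have
$g(\theta)=e^{-\langle H(\theta)\theta,\theta\rangle/2}$, where the complex
symmetric matrix $H$ is smooth in $(\theta,\rho)$ and $H(0)=V$. Choose a smooth
cutoff $\chi(\theta)$, equal to $1$ near $0$, with support so small that
$\operatorname{Re}H\ge c'I$ on it for some $c'>0$ and all $\rho\in K$.

Where $\chi\ne1$, the modulus $|g|$ is bounded by a constant less than $1$. So
the part of \eqref{exact} carrying the factor $1-\chi$ is exponentially small in
every $C^j(K)$. In the other part substitute $\theta=\ep\eta$, with
$\ep=N^{-1/2}$. It becomes $N^{-s/2}J(\ep,\rho)$, where
$$J(\ep,\rho)=\frac1{(2\pi)^s}\int_{\R^s}\chi(\ep\eta)\,G(t+i\ep\eta)\,
e^{-\langle H(\ep\eta)\eta,\eta\rangle/2}\,d\eta .$$
This integral makes sense for all $\ep\in[-1,1]$. Each derivative of the
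integrand in $(\ep,\rho)$ is bounded by a fixed polynomial in $\|\eta\|$ times
$e^{-c'\|\eta\|^2/2}$, so $J$ is smooth on $[-1,1]\times K$. The substitution
$\eta\mapsto-\eta$ shows that $J$ is even in $\ep$. Its Taylor expansion at
$\ep=0$ is therefore an expansion in powers of $\ep^2=1/N$, with smooth
coefficients and with remainder estimates in every $C^j(K)$.

Insert this in \eqref{localize}, and recall that $M_N$ is a polynomial in $N$ with
leading term $p^mN^m$. We obtain the expansion in (ii) on $K$. Asymptotic
coefficients are unique, so they do not depend on $K$. The first is
\begin{equation}\label{c0}
c_0^F=p^mJ(0,\rho)=\frac{p^m}{\sqrt{\det(2\pi V)}}
\sum_{\gamma\in\Lambda\cap\Z^s}e^{\langle t,\gamma\rangle}>0 .
\end{equation}
This completes the proofs of Theorems~\ref{kernel} and~\ref{mass}.\qed

\section{Distribution of zeros}\label{s-zeros}

The zeros are governed by the potentials
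\begin{equation}\label{uN}
u_N(\rho)=\frac1N\log\sum_{\al\in NP}\binom{Np}\al e^{\langle\al,\rho\rangle}
=\phi(\rho)+\frac1N\log\frac{\Pi_{|NP}(z,z)}{M_N}.
\end{equation}
Let $X$ be a random lattice point whose law is $\Prob_\rho$ conditioned on $NP$.
Differentiating \eqref{uN} gives
\begin{equation}\label{cov}
\nabla u_N=N^{-1}\E X\in P,\qquad u_N''=N^{-1}\operatorname{Cov}(X).
\end{equation}
For any smooth function $v(\rho)$, with $\vartheta_j=\arg z_j$, we have
\begin{equation}\label{ddc}
dd^cv=\frac i{2\pi}\sum_{j,k}v''_{jk}\,\frac{dz_j}{z_j}\wedge
\frac{d\bar z_k}{\bar z_k},\qquad
(dd^cv)^m=m!\,\det v''\,\frac{d\rho\,d\vartheta}{(2\pi)^m}.
\end{equation}

\subsection{The expected zero current}
The next formula is standard. For completeness we give the usual proof, as in
\cite{SZ1} and \cite[\S5.1]{SZ}.

\begin{prop}\label{EZ}
In the setting of Theorem~\ref{simultaneous}, let $u_N^j$ be the potential
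\eqref{uN} of $P_j\subset p_j\Si$. Then
$$N^{-k}\,\E Z_{f_1,\dots,f_k}=dd^cu_N^1\wedge\dots\wedge dd^cu_N^k .$$
\end{prop}

\begin{proof}
Let $Y$ be a closed complex submanifold of $(\C^*)^m$, and let $f$ be random with
Newton polytope $NP$. Divided by one of its normalized monomials, $f$ takes the
form $c_\beta+\tilde f$ with $\tilde f$ independent of $c_\beta$. By Sard's
theorem, $0$ is thus almost surely a regular value of $f|_Y$. For a test form
$\eta$, the Poincar\'e--Lelong formula then reads
$$\int_{Y\cap\{f=0\}}\eta=\int_Y\log|f|^2\,dd^c\eta .$$
For fixed $z$, the value $f(z)$ is a complex Gaussian of variance $M_Ne^{Nu_N}$.
So $\log|f(z)|^2-Nu_N$ is integrable, with a law independent of $z$. The theorems
of Fubini and Stokes give
$$\E\int_{Y\cap\{f=0\}}\eta=N\int_Ydd^cu_N\wedge\eta .$$

Taking $Y=(\C^*)^m$ proves the case $k=1$. For the inductive step, condition on
$f_1,\dots,f_{k-1}$ and let $Y$ be their zero set, which is almost surely smooth.
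Average over $f_k$, and apply the case $k-1$ to the test form
$dd^cu_N^k\wedge\eta$. Iterating the expectation is legitimate when $\eta$ is a
nonnegative function times $\omega_\FS^{m-k}$, by Tonelli's theorem. That case
shows that the zero set has locally finite expected volume, which justifies the
iteration for every $\eta$.
\end{proof}

\subsection{A uniform bound}

\begin{prop}\label{hessian}
There is a constant $C$, depending only on $P$ and $p$, such that
$0\le u_N''(\rho)\le CI$ for all $\rho\in\R^m$ and $N\ge1$.
\end{prop}

\begin{proof}
The law of $X$ is proportional to $e^{W(\al)}$, where
$$W(y)=\langle y,\rho\rangle-\sum_{j=0}^m\log\Gamma(y_j+1),\qquad
y\in Np\Si,\quad y_0=Np-y_1-\dots-y_m .$$
For $x\ge0$, the number $(\log\Gamma)''(x+1)=\sum_{l\ge1}(x+l)^{-2}$ lies between
$1/(x+1)$ and $2$. Therefore
\begin{equation}\label{concave}
\frac1{2Np}\,I\le-W''\le2(m+1)\,I .
\end{equation}

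Let $v_1,\dots,v_L$ be the vertices of $P$, and put $D=L\operatorname{diam}P$. We
claim that each $y\in NP$ can be rounded to a lattice point $\beta\in NP$ with
\begin{equation}\label{round}
\|\beta-y\|\le D,\qquad W(\beta)\ge W(y)-(m+1)D^2 .
\end{equation}
Write $y=\sum\lambda_iv_i$ with $\lambda_i\ge0$ and $\sum\lambda_i=N$. Then $y$
lies in the polytope
$$\sum_i\lfloor\lambda_i\rfloor v_i
+\Big(N-\sum_i\lfloor\lambda_i\rfloor\Big)P\subset NP,$$
which has integral vertices and diameter at most $D$. One of its vertices $\beta$
satisfies $\langle\nabla W(y),\beta-y\rangle\ge0$. Taylor's formula and the upper
bound in \eqref{concave} give \eqref{round}.

Let $\al^*$ maximize $W$ among the lattice points of $NP$. For each lattice point
$\al\in NP$, let $\beta(\al)$ be a rounding of the midpoint $(\al+\al^*)/2$. The
lower bound in \eqref{concave}, the inequality $W(\al^*)\ge W(\al)$ and
\eqref{round} give
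$$W(\al)+\frac{\|\al-\al^*\|^2}{16Np}\le W\Big(\frac{\al+\al^*}2\Big)
\le W(\beta(\al))+(m+1)D^2 .$$
Since $\al$ lies within $2D$ of $2\beta(\al)-\al^*$, the map
$\al\mapsto\beta(\al)$ takes each value at most $(4D+1)^m$ times. Exponentiate,
sum over $\al\in NP$, and divide by $\sum_{\al\in NP}e^{W(\al)}$. The result is
$$\E\exp\frac{\|X-\al^*\|^2}{16Np}\le C_0:=(4D+1)^me^{(m+1)D^2}.$$
Hence $\operatorname{tr}\operatorname{Cov}(X)\le\E\|X-\al^*\|^2\le16NpC_0$, and
the proposition follows from \eqref{cov}.
\end{proof}

\subsection{Asymptotics of zeros: proofs of Theorems \ref{main} and
\ref{simultaneous}}\label{s-proofs}
By \eqref{uN}, \eqref{u} and Theorem~\ref{kernel}, $u_N\to u$ with all derivatives
on the open set $\Omega$, which has full measure. Define $\psi_P=dd^cu$ pointwise
on $\Omega$. By \eqref{ddc} and Proposition~\ref{regions}, this form is piecewise
smooth, has rank $\dim F$ on $\rcal_F^\circ$, and equals $dd^c\phi=p\omega_\FS$
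on $\acal_P$. This proves parts (ii) and (iii) of Theorem~\ref{main}.

By Proposition~\ref{EZ}, the forms $N^{-k}\E Z_{f_1,\dots,f_k}$ converge almost
everywhere to $\psi_{P_1}\wedge\dots\wedge\psi_{P_k}$. By
Proposition~\ref{hessian} and \eqref{ddc}, their coefficients are bounded on
compact sets, uniformly in $N$. Dominated convergence proves
Theorem~\ref{simultaneous}, and the case $k=1$ is Theorem~\ref{main}(i).

Finally, the $u_N$ are uniformly Lipschitz by \eqref{cov}, and they converge to
$u$ on a dense set. So they converge to $u$ locally uniformly on $\R^m$. It
follows that $\psi_P=\lim dd^cu_N$ equals $dd^cu=p\omega_\FS-dd^cb_P$ as a
current, and that it is closed and semipositive.\qed

\subsection{Proof of Theorem \ref{points}}
Put $\Delta_N=\det u_N''$ and $\Delta=\mathbf 1_{\acal_P}\det\phi''$. Since
$\dim P=m$, the matrix $\operatorname{Cov}(X)$ is positive definite. So
$\nabla u_N$ maps $\R^m$ injectively into $P$, while $\nabla\phi$ maps $\acal_P$
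bijectively onto $P^\circ$. Changing variables, we find
$$\int_{\R^m}\Delta_N\,d\rho\le\vol(P)=\int_{\R^m}\Delta\,d\rho .$$
Theorem~\ref{kernel}(i) gives $\Delta_N\to\Delta$ on $\acal_P$, and
$0\le(\Delta-\Delta_N)_+\le\Delta$ everywhere. As in Scheff\'e's lemma, dominated
convergence yields
$$\int|\Delta_N-\Delta|=\int(\Delta_N-\Delta)+2\int(\Delta-\Delta_N)_+
\le2\int(\Delta-\Delta_N)_+\longrightarrow0 .$$
By Proposition~\ref{EZ} and \eqref{ddc}, this says that the measures
$N^{-m}\E Z_{f_1,\dots,f_m}$ converge to $\mathbf 1_{\acal_P}\,p^m\omega_\FS^m$ in
total variation on $(\C^*)^m$.\qed

\section*{Index of notation}
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$\acal_P,\ \rcal_F,\ M_N,\ \mu$ & \S\ref{s-results} & $\Pi_{|NP}$ & \eqref{Pi}\\
$q,\ \tau,\ b_P$ & \eqref{qtau}, \eqref{b} & $u,\ u_N$ & \eqref{u}, \eqref{uN}\\
$T_F,\ C_F,\ \widehat P_F$ & \S\ref{s-faces} & $A,\ \Lambda,\ t,\ G$ &
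\S\ref{s-exact}\\
$\rho,\ \phi,\ h,\ \Prob_\rho$ & \S\ref{s-szego} & $\psi_P$ & \S\ref{s-proofs}
\end{tabular}
\end{center}

\end{document}
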